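\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\maxroot}{maxroot}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\rm T}}
\title{Optimal Spectral Norm Bounds for Generalized Column and Row Selection via a Two-Variable Barrier Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Generalized Column and Row Subset Selection (GCRSS), a target matrix $A$ is projected away from $k$ columns of a source matrix $B$ and from $r$ rows of a source matrix $C$. Cai, Xu and Xu bounded the least squared spectral norm of the residual by the largest root of an expected characteristic polynomial, and estimated this root in two special cases. We estimate it from both sides for all $A,B,C,k,r$. The root lies between $\Lambda_{(\sqrt k+1)^2,(\sqrt r+1)^2}$ and $\Lambda_{k,r}$, where $\Lambda$ is an explicit quantity defined through two-sided ridge regression. We then prove that $\Lambda_{k,r}$ is an optimal bound for the selection problem itself. For every instance it is nearly attained after rotating the sources, up to a constant factor in $k$ and $r$. For large direct sums of any instance it is attained exactly in the limit. As applications, we strictly improve the bound of Cai, Xu and Xu for generalized column selection, and we obtain the asymptotically sharp bound for the norm of a $k\times r$ submatrix of a rectangular matrix of given stable rank. The main tool is a barrier inequality for determinantal polynomials in two variables that loses no constant factor.
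\end{abstract}

{\small\textbf{Mathematics Subject Classification:} 15A60, 26C10, 90C27}

\section{Introduction}

A data matrix is often approximated with a few vectors taken from a prescribed dictionary, because such vectors keep their meaning in the application. Ridge regression is a softer alternative: it uses the whole dictionary, but limits the effective number of degrees of freedom. The error of ridge regression is easy to compute, while that of the best selection is a minimum over exponentially many subsets. This paper determines how the two errors are related in the spectral norm when columns and rows are selected together.

\subsection{Generalized Column and Row Subset Selection}

Let $A\in\R^{n\times d}$, $B\in\R^{n\times d_B}$ and $C\in\R^{n_C\times d}$. Write $B_{:,S}$ for the columns of $B$ indexed by $S$, and $C_{R,:}$ for the rows of $C$ indexed by $R$. With $\dagger$ denoting the pseudoinverse, put
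\[
Q_S:=I_n-B_{:,S}B_{:,S}^\dagger,\qquad P_R:=I_d-C_{R,:}^\dagger C_{R,:}.
\]

\begin{problem}[GCRSS in the spectral norm \cite{CXX}]
Given integers $k$ and $r$, estimate
\[
\OPT_{k,r}(A,B,C):=\min_{|S|=k,\ |R|=r}\|Q_SAP_R\|_2^2 .
\]
\end{problem}

The case $r=0$ is \emph{Generalized Column Subset Selection} (GCSS). The case $B=I_n$, $C=I_d$ is \emph{submatrix selection}, since the residual is then obtained by deleting $k$ rows and $r$ columns of $A$.

We always assume $0\le k<\rank B$ and $0\le r<\rank C$ in this problem. Nothing is lost. Selecting $\rank B$ columns amounts to replacing $A$ by $(I-BB^\dagger)A$ and selecting none, and a source from which nothing is selected may be replaced by the identity.

Cai, Xu and Xu \cite{CXX} introduced the expected polynomial
\[
P_{k,r}(x):=\sum_{|S|=k,\ |R|=r}\det[B_{:,S}^\T B_{:,S}]\,\det[C_{R,:}C_{R,:}^\T]\,\det[xI_d-P_RA^\T Q_SAP_R].
\]
They showed that its roots are real and nonnegative, and their main theorem \cite[Theorem 1.1]{CXX} states that
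\begin{equation}\label{eq:cxx}
\OPT_{k,r}(A,B,C)\le\maxroot P_{k,r}.
\end{equation}
They turned \eqref{eq:cxx} into an explicit bound in two cases: for $r=0$ under an incoherence hypothesis, and for $B=C=I_d$ with $k=r$. This leaves open how large the root is in general, and whether another method could do better.

\subsection{Contributions}

We answer both questions in terms of the following quantity.

\begin{definition}\label{def:Lambda}
For $y,z\ge0$ define
\[
Q(y):=(I_n+yBB^\T)^{-1},\qquad P(z):=(I_d+zC^\T C)^{-1},\qquad A_{y,z}:=Q(y)^{1/2}AP(z)^{1/2}.
\]
For $x>\|A_{y,z}\|_2^2$ define
\[
\tau_B:=\Tr\big[(I-Q(y))(I-A_{y,z}A_{y,z}^\T/x)^{-1}\big],\qquad
\tau_C:=\Tr\big[(I-P(z))(I-A_{y,z}^\T A_{y,z}/x)^{-1}\big].
\]
For real numbers $a,b\ge0$, let
\[
\Lambda_{a,b}=\Lambda_{a,b}(A,B,C):=\inf\big\{x:\ x>\|A_{y,z}\|_2^2,\ \tau_B\le a,\ \tau_C\le b\ \text{ for some }y,z\ge0\big\}.
\]
\end{definition}

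Both traces are nonincreasing in $x$, so every $x>\Lambda_{a,b}$ belongs to the set above. The choice $y=z=0$ gives $\Lambda_{a,b}\le\|A\|_2^2$. Put $k^*:=(\sqrt k+1)^2$ for $k\ge1$, and $0^*:=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $A,B,C,k,r$,
\begin{equation}\label{eq:main}
\Lambda_{k^*,r^*}\ \le\ \maxroot P_{k,r}\ \le\ \Lambda_{k,r}.
\end{equation}
In particular, there are a $k$-subset $S$ and an $r$-subset $R$ with $\|Q_SAP_R\|_2^2\le\Lambda_{k,r}$.
\end{theorem}

The deterministic polynomial time algorithm of \cite[Theorem 1.2]{CXX} therefore attains $\Lambda_{k,r}$ up to any prescribed additive error. The number $k^*$ cannot be lowered for any $k\ge1$; see Remark \ref{rem:sharp}.

\begin{remark}
Let $e_B(y):=\Tr[I-Q(y)]$ and $e_C(z):=\Tr[I-P(z)]$ be the degrees of freedom of the two ridge regressions. We have $\tau_B\le e_B(y)/(1-\|A_{y,z}\|_2^2/x)$, and similarly for $\tau_C$. Hence, for $0<\gamma<1$,
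\begin{equation}\label{eq:ridge}
e_B(y)\le\gamma a\ \text{ and }\ e_C(z)\le\gamma b\quad\Longrightarrow\quad\Lambda_{a,b}\le\frac{\|A_{y,z}\|_2^2}{1-\gamma}.
\end{equation}
For example, $\OPT_{k,r}$ is at most twice the ridge error $\|A_{y,z}\|_2^2$ with $k/2$ and $r/2$ degrees of freedom. No incoherence assumption, condition number or logarithm enters.
\end{remark}

Like $P_{k,r}$, the quantity $\Lambda_{k,r}$ depends on the sources only through $BB^\T$ and $C^\T C$. The next theorem shows that it is optimal among bounds of this kind.

\begin{theorem}\label{thm:opt}
Let $A,B,C,k,r$ be arbitrary.
\begin{enumerate}[{\rm(i)}]
\item For every $t\ge37$ there are orthogonal matrices $U$ and $V$ such that
\[
\Big(1-\frac{37}{t}\Big)\Lambda_{t^2k,\,t^2r}\ \le\ \OPT_{k,r}(A,BU,VC)\ \le\ \Lambda_{k,r}.
\]
\item Let $U_N\in O(Nd_B)$ and $V_N\in O(Nn_C)$ be independent and Haar distributed. Then
\[
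\OPT_{Nk,Nr}\big(A\otimes I_N,\ (B\otimes I_N)U_N,\ V_N(C\otimes I_N)\big)
\]
never exceeds $\Lambda_{k,r}(A,B,C)$, and converges to it almost surely as $N\to\infty$.
\end{enumerate}
\end{theorem}

By (ii), $\Lambda_{k,r}$ is the smallest valid bound that depends only on $(A,BB^\T,C^\T C,k,r)$ and is unchanged when an instance is replaced by a direct sum of copies of itself. At a fixed finite size we do not determine the worst case exactly; there we have the comparison in (i).

\subsubsection{Generalized Column Subset Selection}

For $\alpha,\delta\in[0,1]$ put $\varepsilon(\alpha,\delta):=\big(\sqrt{\alpha(1-\delta)}+\sqrt{(1-\alpha)\delta}\,\big)^2$ if $\alpha+\delta\le1$, and $\varepsilon(\alpha,\delta):=1$ otherwise.

\begin{theorem}\label{thm:gcss}
Let $BB^\T=U\diag(b_1,\dots,b_m)U^\T$, where $U^\T U=I_m$ and $b_1\ge\dots\ge b_m>0$. Assume $U^\T A\ne0$, and let $\alpha_1,\dots,\alpha_m$ be the diagonal entries of $M:=U^\T AA^\T U/\|U^\T A\|_2^2$. For $1\le k<m$ define $y_0$ by $e_B(y_0)=k$, and put
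\[
q_i:=\frac1{1+y_0b_i},\qquad \delta:=q_m,\qquad \bar\alpha:=\frac{\sum_iq_i(1-q_i)\alpha_i}{\sum_iq_i(1-q_i)}.
\]
Then there is a $k$-subset $S$ with
\begin{equation}\label{eq:gcss}
\|Q_SA\|_2^2\le\|A-BB^\dagger A\|_2^2+\varepsilon(\bar\alpha,\delta)\,\|BB^\dagger A\|_2^2 .
\end{equation}
Moreover $\delta\le\delta_k:=\mathsf e_k(b_1,\dots,b_{m-1})/\mathsf e_k(b_1,\dots,b_m)$, where $\mathsf e_k$ is the $k$-th elementary symmetric polynomial.
\end{theorem}

\begin{remark}
Let $\alpha=\max_i\alpha_i$. The bound of \cite[Theorem 1.3]{CXX} is \eqref{eq:gcss} with the factor $\varepsilon(\alpha,2\sqrt{\delta_k}-\delta_k)$, and its hypothesis is $\alpha+2\sqrt{\delta_k}-\delta_k\le1$. On the triangle $\alpha+\delta\le1$, the function $\varepsilon=\sin^2(\arcsin\sqrt\alpha+\arcsin\sqrt\delta)$ is strictly increasing in each variable. Since $\bar\alpha\le\alpha$ and $\delta<2\sqrt{\delta_k}-\delta_k$, our factor is strictly smaller whenever theirs applies. The estimate $\alpha+O(\delta_k^{1/4})$ becomes $\bar\alpha+O(\delta_k^{1/2})$, and the maximum of the $\alpha_i$ becomes an average.
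\end{remark}

\subsubsection{Submatrix Selection}

In the next theorem, $k$ and $r$ count the rows and columns that are kept.

\begin{theorem}\label{thm:sub}
Let $A\in\R^{n\times d}$ satisfy $\|A\|_2\le1$ and $\|A\|_{\rm F}^2\le s$, where $s>0$. For all $1\le k\le n$ and $1\le r\le d$ there is a $k\times r$ submatrix $A_{S,R}$ with
\begin{equation}\label{eq:sub}
\|A_{S,R}\|_2^2\le\inf_{w>0}\frac{(w+s)(w+k)(w+r)}{w(w+n)(w+d)}.
\end{equation}
Conversely, let $s\le\min\{n,d\}$ be a positive integer. There are $Nn\times Nd$ matrices of spectral norm $1$ and squared Frobenius norm $Ns$ for which the least squared norm of an $Nk\times Nr$ submatrix tends to the right-hand side of \eqref{eq:sub} as $N\to\infty$.
\end{theorem}

\begin{remark}
Let $n=d$, $k=r=\rho d$ and $s=\beta d$. For $\rho<1/(1+\beta)$, \cite[Theorem 1.4]{CXX} bounds the norm by
\[
(1-\beta)\rho+2\sqrt{\rho(1-\rho)\beta}=\min_{b>1}\Big[b-(1-\rho)\frac{(b-1)(b+\beta)}{b+\beta-1}\Big].
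\]
With $w=s/(b^2-1)$, the square root of \eqref{eq:sub} is the infimum of the same expression with the fraction replaced by $\frac{b(b^2-1)}{b^2-1+\beta}$. This fraction is larger by $\frac{\beta(1-\beta)(b-1)}{(b^2-1+\beta)(b+\beta-1)}$, so \eqref{eq:sub} is strictly better for $0<\beta<1$. Also, taking $w$ large shows that \eqref{eq:sub} is below $1$ whenever $s+k+r<n+d$. In the square case this is the wider range $\rho<1-\beta/2$.
\end{remark}

\subsection{Related Work}

\subsubsection{Column and Submatrix Selection}

The closest work is \cite{CXX}, whose inequality \eqref{eq:cxx} we use as a black box. Its GCSS bound rests on a multivariate estimate of Ravichandran \cite{Rav2}. The one-sided case $B=A$ is studied in \cite{CXX0}. For $B=I$, Theorem \ref{thm:gcss} reduces to Ravichandran's bound for principal submatrices \cite[Theorem 1.7]{Rav}, so it extends that bound to every source. Bounds with unspecified constants for row submatrices are given in \cite{RV}.

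The upper bound in Theorem \ref{thm:sub} is within reach of the univariate methods of \cite{MSSff}. For $n=d$ and $k=r$ it also follows from the argument in \cite[Section 6]{CXX}, if the barrier function is estimated more carefully. We know of no earlier estimate of $\maxroot P_{k,r}$ for two general sources.

Marcus, Spielman and Srivastava \cite{MSS3} pointed out that random matrices and large deviations show the sharpness of restricted invertibility. Theorem \ref{thm:opt}(ii) follows this idea, together with the resolvent method of Silverstein and Bai \cite{SB}.

\subsubsection{Barrier Inequalities}

The barrier method originates in \cite{BSS,MSS2}. Its sharp form for the derivative of a univariate polynomial appears in \cite{MSSff,Rav}. When $r=0$, the upper bound in \eqref{eq:main} follows by applying that form in the ridge parameter $y$, with $x$ held fixed.

The two-sided case needs a new argument, because the sharp step in one variable can increase the barrier in the other. Leake and Ryder \cite{LR} disproved a natural lossless multivariate barrier inequality, and the statement that we need fails in seven variables (Remark \ref{rem:seven}). In two variables we show that, at a well-chosen point, the total increase is less than one, and that the univariate bound has one unit to spare. This uses a refinement of Darroch's rule on the mode of a sum of Bernoulli variables \cite{Dar,Pit}, in which the success probabilities are allowed to exceed one.

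\section{Preliminaries}

\subsection{Notations}

The coefficient of $s^j$ in a polynomial $g$ is denoted by $[s^j]g$ or $g_j$, with $g_j=0$ for $j<0$. Nonzero constants count as real-rooted. A number is \emph{above the roots} of $g$ if it is strictly larger than each of them. The barrier function of $g$ is $\Phi_g:=g'/g$.

\subsection{Linear Algebra}

\begin{lemma}\label{lem:diag}
Let $L\succ0$ and $X,Y\succeq0$. Let $\mu_i\ge0$ be the eigenvalues of $L^{-1/2}XL^{-1/2}$, and let $\nu_i\ge0$ be the diagonal entries of $L^{-1/2}YL^{-1/2}$ in a corresponding orthonormal eigenbasis. Then
\[
\frac{\det[L+sX+tY]}{\det L}=\prod_i(1+s\mu_i)+t\sum_i\nu_i\prod_{j\ne i}(1+s\mu_j)+O(t^2).
\]
\end{lemma}

\begin{proof}
Multiply by $L^{-1/2}$ on both sides and expand the determinant in the eigenbasis.
\end{proof}

\subsection{Interlacing and Real Stability}

A real polynomial is \emph{real stable} if it does not vanish when all variables lie in the open upper half-plane. In one variable this means real-rooted. We use three standard facts; see \cite{RS,Wag}.
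\begin{enumerate}[(F1)]
\item If $L_0$ is symmetric and $X_i\succeq0$, then $\det[L_0+\sum_iz_iX_i]$ is real stable or zero. This property is preserved by partial differentiation and by fixing a variable at a real value.
\item A real-rooted $h$ satisfies Laguerre's inequality $(h')^2\ge hh''$ on $\R$. Its coefficients satisfy $h_j^2\ge h_{j-1}h_{j+1}$, whatever their signs.
\item If $g$ is real-rooted, $g(\lambda)=0$ and $h=g/(s-\lambda)$, then $h^{(k)}$ interlaces $g^{(k)}$ for $k<\deg g$.
\end{enumerate}

\begin{lemma}\label{lem:one}
Let $g$ be real-rooted of degree $m$, with positive leading coefficient and with $1$ above its roots. Put $T=\Phi_g(1)$, and let $j\ge0$ be an integer.
\begin{enumerate}[{\rm(i)}]
\item If $T\le j+1$, then $g_j\ge0$. If $T<j+1$ and $j\le m$, then $g_j>0$.
\item If $T\le j$, then $g_{j+1}\le g_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial for $j\ge m$, so let $j<m$. The barrier step \cite[Proposition 3.1]{Rav} says the following. If $p$ is real-rooted of degree at least two, $s$ is above its roots and $\Phi_p(s)\le\phi$, then $s-1/\phi$ is above the roots of $p'$ and $\Phi_{p'}(s-1/\phi)\le\phi$.

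Thus, for $\phi\ge T$, the point $1-j/\phi$ is above the roots of $g^{(j)}$, and $\Phi_{g^{(j)}}\le\phi$ there. In particular $\maxroot g^{(j)}\le1-(j+1)/\phi$. Taking $\phi=T$ gives (i). Taking $\phi=j$ gives $g_j>0$ and $(j+1)g_{j+1}\le jg_j$, which implies (ii).
\end{proof}

\begin{lemma}\label{lem:mono}
Let $p(w,y)=\sum_jf_j(w)y^j$ be real stable, and suppose that $f_k$ and $f_{k+1}$ have positive leading coefficients. If $f_k>0$ on $[w_0,\infty)$, then $f_{k+1}>0$ on $[w_0,\infty)$.
\end{lemma}

\begin{proof}
Let $\operatorname{Im}w>0$. By (F1), $f_k(w)\ne0$, and the roots $y_i$ of $\partial_y^kp(w,\cdot)$ lie in the closed lower half-plane. Hence $(k+1)f_{k+1}(w)/f_k(w)=-\sum_i1/y_i$ has nonpositive imaginary part. It follows that $f_{k+1}/f_k$ is nonincreasing on $[w_0,\infty)$. It is positive for large $w$, so it is positive on the whole interval.
\end{proof}

\section{Properties of the Expected Polynomial $P_{k,r}(x)$}\label{sec:prop}

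We collect the polynomials $P_{j,l}$ into one generating function. Put $m_B=\rank B$ and $m_C=\rank C$. For $x>0$ let
\[
L_0=\begin{pmatrix}I_n&A/\sqrt x\\A^\T/\sqrt x&I_d\end{pmatrix},\qquad
X=\begin{pmatrix}BB^\T&0\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\0&C^\T C\end{pmatrix},
\]
and set $L(y,z):=L_0+yX+zY$ and $F(y,z):=\det L(y,z)$. Part (ii) below is a symmetric form of \cite[Proposition 3.3]{CXX}.

\begin{prop}\label{prop:gen}
\begin{enumerate}[{\rm(i)}]
\item For $y,z\ge0$,
\begin{equation}\label{eq:factor}
F(y,z)=\det[I+yBB^\T]\,\det[I+zC^\T C]\,\det[I-A_{y,z}^\T A_{y,z}/x].
\end{equation}
We have $L=L(y,z)\succ0$ if and only if $x>\|A_{y,z}\|_2^2$. In that case
\[
\tau_B=y\Tr[XL^{-1}]=y\,\partial_y\log F,\qquad\tau_C=z\Tr[YL^{-1}]=z\,\partial_z\log F.
\]
\item $F(y,z)=x^{-d}\sum_{j\le m_B}\sum_{l\le m_C}P_{j,l}(x)\,y^jz^l$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), multiply $L$ on both sides by $Q(y)^{1/2}\oplus P(z)^{1/2}$ and take Schur complements.

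For (ii), note that $\det[L_0+\sum_it_iv_iv_i^\T]$ is affine in each $t_i$. The coefficient of $\prod_{i\in J}t_i$ is the Gram determinant of $(v_i)_{i\in J}$ times the determinant of the compression of $L_0$ to the orthogonal complement of these vectors. Take as $v_i$ the columns of $B$ and the rows of $C$, padded with zeros. For $J=S\sqcup R$, the compression has determinant $\det[I_d-P_RA^\T Q_SAP_R/x]$. Summing over $S$ and $R$ gives (ii).
\end{proof}

\begin{prop}\label{prop:mono}
If $x>\maxroot P_{k,r}$, then $P_{j,l}>0$ on $[x,\infty)$ for $k\le j\le m_B$ and $r\le l\le m_C$.
\end{prop}

\begin{proof}
The polynomial $\det\left(\begin{smallmatrix}\sigma I+yBB^\T&A\\A^\T&\sigma I+zC^\T C\end{smallmatrix}\right)$ is real stable in $(\sigma,y,z)$. By Proposition \ref{prop:gen}(ii), its coefficient of $y^jz^l$ is $\sigma^{n-d-j-l}P_{j,l}(\sigma^2)$, a polynomial with positive leading coefficient. For $(j,l)=(k,r)$ it is positive on $[\sqrt x,\infty)$. By (F1) and Lemma \ref{lem:mono}, this remains true when either index is raised by one.
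\end{proof}

\section{Proof of Theorem \ref{thm:main} by a Two-Variable Barrier Inequality}

\subsection{Upper Estimate of the Largest Root}

The upper bound comes from the following statement about general matrix pencils.

\begin{prop}\label{prop:two}
Let $L_0$ be real symmetric, and let $X,Y\succeq0$ satisfy $XY=0$. Let $k\le\rank X$ and $r\le\rank Y$ be nonnegative integers. Suppose that there are $y_0,z_0\ge0$ with
\[
L:=L_0+y_0X+z_0Y\succ0,\qquad y_0\Tr[XL^{-1}]\le k,\qquad z_0\Tr[YL^{-1}]\le r.
\]
Then $[y^kz^r]\det[L_0+yX+zY]>0$.
\end{prop}

The interaction between the two variables is controlled by the next lemma, which is proved in Appendix \ref{app:key}. For positive numbers $\mu_1,\dots,\mu_m$, which may exceed $1$, write
\begin{equation}\label{eq:g}
g(s)=\prod_{i=1}^m(1-\mu_i+\mu_is),\qquad g^{\langle i\rangle}(s)=\frac{g(s)}{1-\mu_i+\mu_is},\qquad T=\sum_i\mu_i,\qquad V=\sum_i\mu_i(1-\mu_i).
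\end{equation}
Note that $1$ is above the roots of $g$ and that $T=\Phi_g(1)$. When $g_k>0$, put $\xi_i:=(g^{\langle i\rangle}_k-g^{\langle i\rangle}_{k-1})/g_k$. From $g_k=(1-\mu_i)g^{\langle i\rangle}_k+\mu_ig^{\langle i\rangle}_{k-1}$ we get
\begin{equation}\label{eq:xi}
g^{\langle i\rangle}_k/g_k=1+\mu_i\xi_i,\qquad g^{\langle i\rangle}_{k-1}/g_k=1-(1-\mu_i)\xi_i .
\end{equation}

\begin{lemma}\label{lem:key}
If $T\le k\le m$ and $V>0$, then $g_k>0$ and $\xi_i<1/V$ for every $i$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We first record the one-variable case. For a symmetric matrix $M$ and $y_0\ge0$,
\begin{equation}\label{eq:onevar}
M+y_0X\succ0,\quad y_0\Tr[X(M+y_0X)^{-1}]\le k\le\rank X\quad\Longrightarrow\quad[y^k]\det[M+yX]>0.
\end{equation}
Indeed, by Lemma \ref{lem:diag} the determinant is real-rooted of degree $\rank X$, its leading coefficient is positive, and $y_0$ is above its roots. If $y_0=0$, all its coefficients are positive. Otherwise rescale $y$ and use Lemma \ref{lem:one}(i).

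If $r=0$, then $z_0Y=0$ and \eqref{eq:onevar} finishes the proof. The case $k=0$ is symmetric, so let $k,r\ge1$. If $y_0$ or $z_0$ is zero, raising it slightly preserves the hypotheses. After rescaling $X$ and $Y$ we may therefore assume $y_0=z_0=1$.

\emph{Step 1: choice of the base point.} For $\omega\ge1$ let $L_\omega=L_0+\omega(X+Y)$, and put $X_\omega=\omega L_\omega^{-1/2}XL_\omega^{-1/2}$ and $Y_\omega=\omega L_\omega^{-1/2}YL_\omega^{-1/2}$. Then
\[
\omega\frac{d}{d\omega}\Tr X_\omega=\Tr[X_\omega-X_\omega^2]-\Tr[X_\omega Y_\omega],
\]
and the same holds with $X$ and $Y$ exchanged. The sum $\Tr X_\omega+\Tr Y_\omega$ is at most $k+r$ at $\omega=1$. As $\omega\to\infty$ it tends to $\rank(X+Y)=\rank X+\rank Y\ge k+r$. So the two derivatives cannot both stay negative.

Take the least $\omega\ge1$ at which one of them is nonnegative. Up to this point both traces decrease, so the hypotheses still hold there. Rescale so that this point is $\omega=1$, and exchange $(X,k)$ with $(Y,r)$ if necessary. In the notation of Lemma \ref{lem:diag} we then have
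\begin{equation}\label{eq:base}
\sum_i\mu_i\le k,\qquad\sum_i\nu_i\le r,\qquad\sum_i\nu_i\mu_i\le V=\sum_i\mu_i(1-\mu_i).
\end{equation}

\emph{Step 2: extraction of $y^k$.} Let $f(z):=[y^k]\det[L_0+yX+zY]$. For $z\ge1$ we have $L_0+X+zY\succeq L$, so \eqref{eq:onevar} gives $f(z)>0$. By (F1), $f$ is real-rooted. Thus its leading coefficient is positive and $1$ is above its roots.

We also need $\deg f\ge r$. Let the columns of $W$ be an orthonormal basis of $\ker Y$. The coefficient of $z^{\rank Y}$ in $f$ is a positive multiple of $[y^k]\det[W^\T(L_0+yX)W]$. Here $W^\T(L_0+X)W=W^\T LW\succ0$ and $W(W^\T LW)^{-1}W^\T\preceq L^{-1}$. Also $\rank(W^\T XW)=\rank X$, since $XY=0$. By \eqref{eq:onevar} this coefficient is positive, so $\deg f=\rank Y\ge r$.

\emph{Step 3: extraction of $z^r$.} Form $g$ from the nonzero $\mu_i$ as in \eqref{eq:g}. Lemma \ref{lem:diag} and \eqref{eq:xi} give
\[
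\Phi_f(1)=\sum_i\nu_i+\sum_{i:\,\mu_i>0}\nu_i\mu_i\xi_i .
\]
If $\sum_i\nu_i\mu_i=0$, the last sum vanishes. Otherwise $V>0$ by \eqref{eq:base}, and Lemma \ref{lem:key} shows that the last sum is less than $\sum_i\nu_i\mu_i/V\le1$. In both cases $\Phi_f(1)<r+1$. Lemma \ref{lem:one}(i) now yields $[z^r]f>0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $x>\Lambda_{k,r}$. By Proposition \ref{prop:gen}(i), the hypotheses of Proposition \ref{prop:two} hold. By Proposition \ref{prop:gen}(ii), its conclusion says that $P_{k,r}(x)>0$. Hence $\maxroot P_{k,r}\le\Lambda_{k,r}$. The existence of $S$ and $R$ follows from \eqref{eq:cxx}.
\end{proof}

\begin{remark}\label{rem:seven}
Such a statement does not hold for real stable polynomials in many variables. The polynomial $(s_1+\dots+s_7-3)\prod_{j=1}^7(1+3s_j)$ is the determinant of a diagonal pencil that is positive definite at $(1,\dots,1)$. All its logarithmic derivatives equal $1$ there. Yet the coefficient of $s_1\cdots s_7$ is $-2\cdot3^6$.
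\end{remark}

\subsection{Lower Estimate of the Largest Root}

We start with a converse to Lemma \ref{lem:one}(i). Its second conclusion will carry information from one variable to the other.

\begin{lemma}\label{lem:conv}
Let $g$ be real-rooted of degree $m>k$, with $g_j>0$ for $k\le j\le m$. Then there is $s_0\ge0$ above the roots of $g$ such that
\[
s_0\Phi_g(s_0)\le k^*,\qquad\text{and}\qquad\frac1{s_0-\lambda}\le\frac1{g_k}\,[s^k]\frac{g(s)}{s-\lambda}\quad\text{for every root $\lambda$ of $g$.}
\]
\end{lemma}

\begin{proof}
For $k=0$ take $s_0=0$. Let $k\ge1$, and for a root $\lambda$ write $h=g/(s-\lambda)$. The roots of $g^{(k)}$ are negative. By (F3), $h^{(k)}/g^{(k)}$ is positive and nonincreasing on $[0,\infty)$. If $m-k\le1+\sqrt k$, then $s\Phi_g(s)\to m<k^*$ as $s\to\infty$, and every large $s_0$ works.

Otherwise choose $\eta>0$ with $\eta\,\Phi_{g^{(k)}}(\eta)=1+\sqrt k$, and put $s_0=(1+\sqrt k)\eta$. Interlacing gives
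\[
\Phi_{h^{(k)}}(\eta)\ge\Phi_{g^{(k)}}(\eta)-1/\eta=\sqrt k/\eta .
\]
Laguerre's inequality for $h^{(k-1)}$ then gives $h^{(k-1)}(\eta)\le(\eta/\sqrt k)\,h^{(k)}(\eta)$. Therefore
\[
0<g^{(k)}(\eta)=(\eta-\lambda)h^{(k)}(\eta)+k\,h^{(k-1)}(\eta)\le(s_0-\lambda)\,h^{(k)}(\eta).
\]
So $s_0>\lambda$, and
\[
\frac1{s_0-\lambda}\le\frac{h^{(k)}(\eta)}{g^{(k)}(\eta)}\le\frac{h^{(k)}(0)}{g^{(k)}(0)}.
\]
This is the second claim. Now sum the first of these inequalities over all roots, with multiplicity. The polynomials $h$ add up to $g'$, so $\Phi_g(s_0)\le\Phi_{g^{(k)}}(\eta)$. Hence $s_0\Phi_g(s_0)\le(1+\sqrt k)^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix $x>\maxroot P_{k,r}$ and write $F(y,z)=\sum_jf_j(z)y^j$. By Propositions \ref{prop:gen} and \ref{prop:mono}, $[y^jz^l]F>0$ for $k\le j\le m_B$ and $r\le l\le m_C$.

Apply Lemma \ref{lem:conv} to $f_k$, with $r$ in place of $k$. This gives $z_0\ge0$ above the roots of $f_k$ with $z_0\Phi_{f_k}(z_0)\le r^*$. By Lemma \ref{lem:mono}, $f_j>0$ on $[z_0,\infty)$ for $k\le j\le m_B$. So Lemma \ref{lem:conv} also applies to $g(y):=F(y,z_0)$. It gives $y_0\ge0$ above the roots $\lambda_i$ of $g$ with $y_0\Phi_g(y_0)\le k^*$.

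We check that $x>\|A_{y_0,z_0}\|_2^2$. With $Q(\infty)=I-BB^\dagger$ and $P(\infty)=I-C^\dagger C$, the matrix $A_{y,z}$ is continuous on $[0,\infty]^2$. The polynomial $P_{m_B,m_C}$ is a positive multiple of the characteristic polynomial of $A_{\infty,\infty}^\T A_{\infty,\infty}$. Hence $x>\|A_{\infty,\infty}\|_2^2$ by Proposition \ref{prop:mono}. Now move from $(\infty,\infty)$ to $(\infty,z_0)$, and then to $(y_0,z_0)$. By \eqref{eq:factor}, $\det[I-A_{y,z}^\T A_{y,z}/x]$ has the sign of $f_{m_B}(z)$ on the first segment and the sign of $g(y)$ on the second. It never vanishes, so $x>\|A_{y,z}\|_2^2$ along the whole path.

At $(y_0,z_0)$ we thus have $L\succ0$ and $\tau_B=y_0\Phi_g(y_0)\le k^*$. By Lemma \ref{lem:diag} there are $c_0,c_i\ge0$ with $\partial_zF(y,z_0)=c_0g(y)+\sum_ic_i\,g(y)/(y-\lambda_i)$. The second conclusion of Lemma \ref{lem:conv} gives
\[
\partial_z\log F(y_0,z_0)=c_0+\sum_i\frac{c_i}{y_0-\lambda_i}\le\frac{[y^k]\,\partial_zF(y,z_0)}{g_k}=\Phi_{f_k}(z_0).
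\]
Hence $\tau_C\le r^*$, and therefore $x\ge\Lambda_{k^*,r^*}$.
\end{proof}

\section{Optimality of the Bound: Proof of Theorem \ref{thm:opt}}

Rotating the sources does not change $\Lambda$, and tensoring with $I_N$ multiplies $\tau_B$ and $\tau_C$ by $N$. So both upper bounds follow from Theorem \ref{thm:main}. It remains to prove the lower bounds.

\subsection{Instances of Fixed Size}

The next lemma uses a single reflection to hide a given direction from every small set of columns.

\begin{lemma}\label{lem:flat}
Let $k\ge1$ and $t\ge27$. Suppose that $\|\widetilde B\|_2\le1$ and $\|\widetilde B\|_{\rm F}^2=tk$. For every unit vector $u$ there is an orthogonal matrix $U$ such that $\langle u,\eta\rangle^2\le(9/t)\|\eta\|^2$ whenever $\eta$ is a linear combination of at most $k$ columns of $\widetilde BU$.
\end{lemma}

\begin{proof}
Take a singular value decomposition and discard the zero rows and columns. We may then assume $\widetilde B=\diag(\sqrt{\kappa_1},\dots,\sqrt{\kappa_m})$ with $1\ge\kappa_1\ge\dots\ge\kappa_m>0$, and $0<\|u\|\le1$; the case $u=0$ is trivial.

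Put $\ell=tk/3$, $\kappa_{m+1}=0$ and $E_i=\sum_{l\ge i}\kappa_l^2$. Let $j\le m+1$ be the first index with $E_j\ge\ell\kappa_j^2$. For $i<j$ we have
\[
\sqrt{E_i}-\sqrt{E_{i+1}}\ge\frac{\kappa_i^2}{2\sqrt{E_i}}\ge\frac{\kappa_i}{2\sqrt\ell},
\]
and $E_1<\ell$ if $j>1$. Hence $\sum_{i<j}\kappa_i\le2\ell$. So $D:=\sum_{i\ge j}\kappa_i\ge\ell$, and in particular $\kappa_j>0$.

Write $\widetilde Bu=\gamma p$ with $\|p\|=1$ and $0<\gamma\le1$. Define a unit vector $w$ by $w_i=0$ for $i<j$ and $w_i=\pm\sqrt{\kappa_i/D}$ for $i\ge j$, with signs chosen so that $w_ip_i\le0$. Let $U$ be the reflection that exchanges $p$ and $w$.

Let $\eta=\widetilde BUc$, where $c$ is supported on a set $S$ with $|S|\le k$. Then $c=Uc+\theta(w-p)$ for some scalar $\theta$, and
\[
\langle u,\eta\rangle=\gamma\langle w,c\rangle=\gamma\langle w_S,(Uc)_S\rangle+\gamma\theta\langle w_S,(w-p)_S\rangle .
\]
The first term has modulus at most $\sqrt{k/D}\,\|\eta_S\|$. The second has modulus at most $|\theta|\kappa_j(k/D+\sqrt{k/D})$. For $i\notin S$ we have $\eta_i=-\theta\sqrt{\kappa_i}(w_i-p_i)$, so
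\[
\|\eta_{S^C}\|^2\ge\frac{\theta^2}{D}\sum_{i\ge j,\ i\notin S}\kappa_i^2\ge\frac{\theta^2\kappa_j^2(\ell-k)}{D}.
\]
Put $s=\ell/k=t/3\ge9$. By the Cauchy--Schwarz inequality,
\[
\langle u,\eta\rangle^2\le\Big(\frac1s+\frac{(1+s^{-1/2})^2}{s-1}\Big)\|\eta\|^2\le\frac3s\|\eta\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}{\rm(i)}]
Choose $y,z\in[0,\infty]$ with $e_B(y)=\min\{tk,m_B\}$ and $e_C(z)=\min\{tr,m_C\}$, and put $\sigma=\|A_{y,z}\|_2$. By \eqref{eq:ridge}, with a passage to the limit if $y$ or $z$ is infinite, $\sigma^2\ge(1-1/t)\Lambda_{t^2k,t^2r}$. Let $u,v$ be unit left and right singular vectors of $A_{y,z}$ for $\sigma$.

If $0<y<\infty$, apply Lemma \ref{lem:flat} to $u$ and $\widetilde B=\sqrt y\,Q(y)^{1/2}B$, for which $\widetilde B\widetilde B^\T=I-Q(y)$. We obtain $U$ such that, for every $k$-subset $S$, some unit vector $\hat u$ is orthogonal to the columns of $Q(y)^{1/2}(BU)_{:,S}$ and satisfies $\langle\hat u,u\rangle\ge\sqrt{1-9/t}$. If $y=0$ then $S$ is empty, and if $y=\infty$ then $Q(y)B=0$. In these cases $\hat u=u$ has the same properties. Construct $V$ and $\hat v$ in the same way.

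The vectors $Q(y)^{1/2}\hat u$ and $P(z)^{1/2}\hat v$ have norm at most $1$. They are orthogonal to the selected columns and rows, respectively. Splitting $\hat u$ and $\hat v$ along $u$ and $v$, we get
\[
\|Q_SAP_R\|_2\ge\hat u^\T A_{y,z}\hat v\ge\sigma(1-9/t)-\sigma\cdot9/t .
\]
Finally, $(1-18/t)^2(1-1/t)\ge1-37/t$.
\end{proof}

\subsection{Large Direct Sums}

Let $L_0,X,Y$ be as in Section \ref{sec:prop}. Let $W$ be a matrix with $N(k+r)$ independent centered Gaussian columns. Of these, $Nk$ have covariance $(X\otimes I_N)/N$ and $Nr$ have covariance $(Y\otimes I_N)/N$. The following estimate is proved in Appendix \ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $0<x<\Lambda_{k,r}$ and $t,\epsilon>0$. There is $c>0$ such that, for all large $N$,
\[
\mathbb P\big(L_0\otimes I_N+tWW^\T\succeq\epsilon I\big)\le e^{-cN^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:opt}{\rm(ii)}]
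We may assume $\Lambda_{k,r}>0$. Fix $0<x'<x<\Lambda_{k,r}$, and put $2\epsilon=1-\sqrt{x'/x}$ and $K=d_B+n_C$. Fix $S$ and $R$ of sizes $Nk$ and $Nr$. The span of the selected columns and rows, padded with zeros, has the same law as the range of $W$. If the squared residual is at most $x'$, then $L_0\otimes I_N\succeq2\epsilon I$ on the orthogonal complement of this span.

A standard Gaussian $p\times q$ matrix with $p\ge q\ge2$ satisfies \cite[Proposition A.3]{HMT}
\[
\mathbb P(\sigma_{\min}\le s)\le\Big(\frac{e\,s\sqrt p}{p-q+1}\Big)^{p-q+1}.
\]
Apply this with $(p,q)=(Nm_B,Nk)$ and $(Nm_C,Nr)$ to the two blocks of $W$, ignoring an empty block. The blocks have orthogonal ranges, and $p-q\ge N$. So there is $c_1>0$, independent of $N$, with $\mathbb P(\sigma_{\min}(W)\le c_1)\le2e^{-KN}$.

Suppose that $\sigma_{\min}(W)>c_1$ and that $L_0\otimes I_N\succeq2\epsilon I$ on $\ker W^\T$. Write $v=v_1+v_2$ with $v_1\in\ker W^\T$ and $v_2$ in the range of $W$. With $\ell=\|L_0\|_2$,
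\[
v^\T(L_0\otimes I_N+tWW^\T)v\ge2\epsilon\|v_1\|^2-2\ell\|v_1\|\|v_2\|+(tc_1^2-\ell)\|v_2\|^2\ge\epsilon\|v\|^2
\]
for a large $t$ independent of $N$. By Lemma \ref{lem:gauss}, the squared residual of $(S,R)$ is therefore at most $x'$ with probability at most $2e^{-KN}+e^{-cN^2}$.

There are at most $2^{KN}$ pairs $(S,R)$. By the union bound and the Borel--Cantelli lemma, the optimum almost surely exceeds $x'$ for all large $N$. Now let $x'$ increase to $\Lambda_{k,r}$ along a sequence.
\end{proof}

\section{Explicit Bounds: Proofs of Theorems \ref{thm:gcss} and \ref{thm:sub}}

\subsection{Generalized Column Subset Selection}

\begin{proof}[Proof of Theorem \ref{thm:gcss}]
With $A'=BB^\dagger A$ we have $A^\T Q_SA=A^\T(I-BB^\dagger)A+A'^\T Q_SA'$. It suffices to bound the second term. Passing to the basis $U$ and rescaling, we may assume $BB^\T=\diag(b_i)$ and $AA^\T=M$. We may also assume $\bar\alpha+\delta<1$, since the bound is trivial otherwise. Take $z=0$ and put $D=\diag(D_i):=x(I+yBB^\T)$. By Theorem \ref{thm:main} and Proposition \ref{prop:gen}(i), $\OPT_{k,0}\le x$ as soon as
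\[
D\succ M\qquad\text{and}\qquad\tau_B=\sum_i(D_i-x)\,[(D-M)^{-1}]_{ii}\le k .
\]

For $c>1$ put $\phi=c\bar\alpha/(c-1+\bar\alpha)<c$. Choose $x=\delta c+(1-\delta)\phi$ and $y=(1-\phi/x)y_0$. Then $D_i-\phi=(x-\phi)/q_i$, so $D_i\ge D_m=c$ and $D\succ M$.

Since $0\preceq M\preceq I$, convexity gives $[(cI-M)^{-1}]_{ii}\le\gamma(\alpha_i)$, where $\gamma(\alpha)=\frac{c-1+\alpha}{c(c-1)}$. Note that $\gamma(\bar\alpha)=1/(c-\phi)$. From $D-M\succeq cI-M+(D_i-c)e_ie_i^\T$ and the Sherman--Morrison formula,
\[
[(D-M)^{-1}]_{ii}\le\frac{\gamma(\alpha_i)}{1+(D_i-c)\gamma(\alpha_i)}\le\frac1{D_i-\phi}+\frac{(c-\phi)^2}{(D_i-\phi)^2}\cdot\frac{\alpha_i-\bar\alpha}{c(c-1)}.
\]
The second step bounds a concave function of $\alpha_i$ by its tangent at $\bar\alpha$. Multiply by $D_i-x=(1-q_i)(D_i-\phi)$ and sum over $i$. The first terms add up to $\sum_i(1-q_i)=k$. The second terms add up to a multiple of $\sum_iq_i(1-q_i)(\alpha_i-\bar\alpha)=0$. Thus $\tau_B\le k$.

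Writing $c=1-\bar\alpha+\zeta$ with $\zeta>\bar\alpha$, we have
\[
x=\delta(1-\bar\alpha)+(1-\delta)\bar\alpha+\delta\zeta+(1-\delta)\bar\alpha(1-\bar\alpha)/\zeta .
\]
The choice $\zeta=\sqrt{(1-\delta)\bar\alpha(1-\bar\alpha)/\delta}$ is allowed, because $\bar\alpha>0$ and $\bar\alpha+\delta<1$. It gives $x=\varepsilon(\bar\alpha,\delta)$.

It remains to show $\delta\le\delta_k$. Let $\rho_i$ be the ratio $\mathsf e_{k-1}/\mathsf e_k$ evaluated at $(b_j)_{j\ne i}$. By (F2) this ratio is nonincreasing in each argument, so $\rho_i\ge\rho_m$. Draw a $k$-subset with probability proportional to the product of its $b_j$. It contains $i$ with probability $\rho_ib_i/(1+\rho_ib_i)$, and these probabilities add up to $k$. Hence $e_B(\rho_m)\le k$, that is, $\rho_m\le y_0$. So $\delta\le1/(1+\rho_mb_m)=\delta_k$.
\end{proof}

\subsection{Submatrix Selection}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
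Take $B=I_n$ and $C=I_d$, and put $p=1/(1+y)$, $q=1/(1+z)$ and $\zeta=x/(pq)$. Let $w(\zeta)=\sum_i\lambda_i/(\zeta-\lambda_i)$, where $\lambda_i$ are the eigenvalues of $A^\T A$. The condition $x>\|A_{y,z}\|_2^2$ reads $\zeta>\|A\|_2^2$, and
\[
\tau_B=(1-p)(n+w(\zeta)),\qquad\tau_C=(1-q)(d+w(\zeta)).
\]
Solving for the least admissible $p$ and $q$ gives, for all real $0<k\le n$ and $0<r\le d$,
\begin{equation}\label{eq:LamI}
\Lambda_{n-k,d-r}(A,I_n,I_d)=\inf_{\zeta>\|A\|_2^2}\ \zeta\,\frac{(k+w(\zeta))(r+w(\zeta))}{(n+w(\zeta))(d+w(\zeta))}.
\end{equation}
The fraction is nondecreasing in $w(\zeta)$. For $\zeta=1+s/w$ we have $w(\zeta)\le s/(\zeta-1)=w$. So Theorem \ref{thm:main} gives \eqref{eq:sub}.

If $A$ is a partial isometry of rank $s$, then $w(\zeta)=s/(\zeta-1)$, and \eqref{eq:LamI} equals the right-hand side of \eqref{eq:sub}. By Theorem \ref{thm:opt}(ii), the matrices $U_N^\T(A\otimes I_N)V_N^\T$ almost surely have the asserted property.
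\end{proof}

\begin{remark}\label{rem:sharp}
Let $A\in\R^{n\times1}$ be a unit vector, $B=I_n$ and $r=0$. Then $\maxroot P_{k,0}=1-k/n$. For fixed $a>1$ and $n\to\infty$, \eqref{eq:LamI} gives
\[
\Lambda_{a,0}=\inf_{w>0}\Big(1+\frac1w\Big)\Big(1-\frac a{w+n}\Big)=1-\frac{(\sqrt a-1)^2}{n}+O(n^{-2}).
\]
So for every $k\ge1$, the lower bound in \eqref{eq:main} fails if $k^*$ is replaced by a smaller number.
\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

We keep the notation \eqref{eq:g}. We first bound the rate at which the coefficients of $g$ can still be rising at the index $k$.

\begin{lemma}\label{lem:dar}
Let $k\ge1$ and $T\le k$, and suppose that $g_k>g_{k-1}$. Then $\theta:=T-k+1$ and $u:=1-g_{k-1}/g_k$ lie in $(0,1]$, and $uV\le\theta(1-u^2)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:one} gives $g_{k-1}\ge0$, $T>k-1$ and $0\le g_{k+1}\le g_k$. So $g_k>0$ and $\theta,u\in(0,1]$. Also $v:=1-g_{k+1}/g_k\in[0,1]$.

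\emph{Two identities.} Differentiating the product $g$ gives the Stein-type identity
\[
Tg-sg'=(1-s)\sum_i\mu_i(1-\mu_i)g^{\langle i\rangle}.
\]
From $g=(1-\mu_i+\mu_is)g^{\langle i\rangle}$ we also have $\mu_i(g^{\langle i\rangle}_{k-1}-g^{\langle i\rangle}_{k-2})/g_k=u-(1-\mu_i)\xi_i$. Comparing the coefficients of $s^k$ and $s^{k-1}$ therefore yields
\begin{equation}\label{eq:stein}
\sum_i\mu_i(1-\mu_i)\xi_i=\theta-1,\qquad\sum_i(1-\mu_i)\big(u-(1-\mu_i)\xi_i\big)=\theta(1-u).
\end{equation}

\emph{Two inequalities.} Fix $i$, and write $h=g^{\langle i\rangle}$, $\mu=\mu_i$ and $\xi=\xi_i$. Then
\[
g_kh_{k-1}-g_{k-1}h_k=\mu(h_{k-1}^2-h_{k-2}h_k),\qquad g_kh_k-g_{k+1}h_{k-1}=(1-\mu)(h_k^2-h_{k-1}h_{k+1}).
\]
Divide by $g_k^2$ and use (F2) and \eqref{eq:xi}. With $\omega:=1-(1-\mu)v>0$, this gives
\begin{equation}\label{eq:turan}
(1-\mu u)\,\xi\le u,\qquad(1-\mu)(v+\omega\xi)\ge0 .
\end{equation}

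\emph{A linear combination.} Put $a=u^2/(u+v)$ and $c=1-uv/(u+v)$. Then $1+a-c=u$ and $u(1-c)=av$. Since $v\le1$, we also have $c\ge1/(1+u)$. We claim that $(1-\mu)E\ge0$, where
\[
E:=a\mu\xi+\big(u-(1-\mu)\xi\big)-c\mu u=\kappa\xi+u(1-c\mu),\qquad\kappa:=(1+a)\mu-1 .
\]
If $\kappa\le0$, then $\mu<1$, and the first inequality in \eqref{eq:turan} gives
\[
E\ge\frac{u\,[\kappa+(1-c\mu)(1-\mu u)]}{1-\mu u}=\frac{cu^2\mu^2}{1-\mu u}\ge0 .
\]
If $\kappa>0$, the second inequality gives
\[
(1-\mu)E\ge\frac{1-\mu}{\omega}\big[u(1-c\mu)\omega-\kappa v\big]=\frac{(1-\mu)^2}{\omega}\big[uc\,\omega+v+av(1-v)\big]\ge0 .
\]
This proves the claim. Summing it over $i$ and using \eqref{eq:stein}, we get
\[
cuV\le a(\theta-1)+\theta(1-u)\le\theta(1-u).
\]
Since $1/c\le1+u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Lemma \ref{lem:one}(i) gives $g_k>0$. Fix $i$ with $\xi_i>0$, since there is nothing to prove otherwise. Then $h=g^{\langle i\rangle}$ satisfies the hypotheses of Lemma \ref{lem:dar}. Put $u=1-h_{k-1}/h_k\in(0,1]$ and $\theta=1-\mu_i<1$. That lemma gives $0<T-\mu_i-k+1\le\theta$ and
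\[
u\,\big(V-\mu_i(1-\mu_i)\big)\le\theta(1-u^2).
\]
We have $g_k=(1-\mu_iu)h_k$, so $\xi_i=u/(1-\mu_iu)$. The claim $\xi_i<1/V$ is thus equivalent to $u(V+\mu_i)<1$. Now
\[
u(V+\mu_i)\le\theta(1-u^2)+u(1-\theta^2)=(\theta+u)(1-\theta u).
\]
If $\theta+u\le1$, this is less than $1$ because $\theta u>0$. If $\theta+u>1$, it is less than $1$ because
\[
1-(\theta+u)(1-\theta u)=(1-\theta)(1-u)+\theta u(\theta+u-1)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Put $M=L_0\otimes I_N+tWW^\T$ and $\ell=\|L_0\|_2$, so that $M\succeq-\ell I$. Let $\psi(\lambda)=\max\{\epsilon-\lambda,0\}^2$ and $Z=N^{-1}\Tr\psi(M)$. The event in question is $\{Z=0\}$. Implied constants below do not depend on $N$.

\emph{Concentration.} The gradient of $Z$ with respect to $W$ is $2tN^{-1}\psi'(M)W$, and
\[
t\,\|\psi'(M)W\|_{\rm F}^2=\Tr\big[\psi'(M)^2(M-L_0\otimes I_N)\big]\le4(\epsilon+\ell)^3(n+d)N .
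\]
The matrix $W$ is the image of a standard Gaussian vector under a linear map of norm $O(N^{-1/2})$. So $Z$ is an $O(1/N)$-Lipschitz function of that vector. Gaussian concentration \cite{BLM} gives $\mathbb P(Z=0)\le\exp(-c'N^2(\mathbb EZ)^2)$ for some $c'>0$. It remains to prove $\liminf\mathbb EZ>0$.

\emph{A limiting measure.} Suppose that $\mathbb EZ\to0$ along a subsequence. Define a measure $\nu_N$, with values in the positive semidefinite matrices of order $n+d$, by requiring
\[
\Tr\Big[H\int\varphi\,d\nu_N\Big]=\frac1N\,\mathbb E\Tr[(H\otimes I_N)\varphi(M)]
\]
for all matrices $H$ and bounded continuous functions $\varphi$. These measures have total mass $I$, are supported in $[-\ell,\infty)$, and have bounded first moments. A further subsequence converges weakly to a measure $\nu$ of mass $I$. Since $\int\psi\,d\nu=0$, it is supported in $[\epsilon,\infty)$. Hence
\[
\Gamma(\zeta):=\int\frac{d\nu(\lambda)}{\lambda-\zeta}
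\]
is real-analytic and positive definite for $\zeta<\epsilon$.

\emph{The equation for $\Gamma$.} Fix $\zeta<-\ell-1$. For a column $w$ of $W$, put $G=(M-\zeta I)^{-1}$ and $G_w=(M-tww^\T-\zeta I)^{-1}$. Both lie between $0$ and $I$, and they differ by a matrix of rank at most one. From $(M-\zeta I)G=I$ and the Sherman--Morrison formula, every fixed $H$ satisfies
\begin{equation}\label{eq:loo}
\Tr H=\frac1N\Tr\big[(H(L_0-\zeta I)\otimes I_N)G\big]+\frac1N\sum_w\frac{t\,w^\T G_w(H\otimes I_N)w}{1+t\,w^\T G_ww}.
\end{equation}
Changing or deleting one column changes $N^{-1}\Tr[(H\otimes I_N)G]$ by $O(1/N)$. By the Efron--Stein inequality \cite{BLM}, its variance is $O(1/N)$, so it converges in $L^2$ to $\Tr[H\Gamma(\zeta)]$.

Let $w$ have covariance $(X\otimes I_N)/N$. Given $G_w$, the form $w^\T G_w(H\otimes I_N)w$ has mean $N^{-1}\Tr[(HX\otimes I_N)G_w]$ and variance $O(1/N)$. It therefore converges in $L^2$ to $\Tr[HX\Gamma(\zeta)]$. The other columns behave in the same way, with $Y$ in place of $X$. The denominators in \eqref{eq:loo} are at least $1$, so we may take expectations and pass to the limit. Since $H$ is arbitrary,
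\[
\big(L_0-\zeta I+y(\zeta)X+z(\zeta)Y\big)\Gamma(\zeta)=I,\qquad y(\zeta):=\frac{tk}{1+t\Tr[X\Gamma(\zeta)]},\quad z(\zeta):=\frac{tr}{1+t\Tr[Y\Gamma(\zeta)]}.
\]

\emph{Conclusion.} By analyticity, this identity holds for all $\zeta<\epsilon$. At $\zeta=0$ it gives $L(y(0),z(0))=\Gamma(0)^{-1}\succ0$. Moreover $y(0)\Tr[X\Gamma(0)]\le k$ and $z(0)\Tr[Y\Gamma(0)]\le r$. By Proposition \ref{prop:gen}(i), this means $x\ge\Lambda_{k,r}$, a contradiction.
\end{proof}

\end{document}
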